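\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\E{\mathbb E}\def\W{\mathbb W}
\def\PP{\mathscr P}\def\KK{\mathscr K}\def\Ent{{\rm Ent}}
\def\dd{\,{\rm d}}\def\e{{\rm e}}\def\ee{\varepsilon}
\allowdisplaybreaks

\title{\bf Log-Harnack Inequality and Bismut Formula for McKean--Vlasov SDEs under a Sharp Kato Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the log-Harnack inequality and a Bismut type formula for McKean--Vlasov SDEs whose drift is singular jointly in time, space and distribution. The singularity is controlled by a majorant in a Kato class on the product space. The interaction need not be continuous, and the drift need not be locally square integrable. For time-independent majorants the condition is sharp: the log-Harnack inequality holds uniformly over the drifts controlled by some positive multiple of the majorant if and only if the majorant has finite Kato norm.
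\end{abstract}

\section{Introduction}

Fix $T>0$ and $k\in(1,\infty)$. Let $\PP_k$ be the space of probability measures on $\R^d$ with finite $k$-th moment, equipped with the Wasserstein distance $\W_k$. We study the McKean--Vlasov SDE
\begin{equation}\label{E}
\dd X_t=b_t(X_t,\mathscr L_{X_t})\dd t+\sigma_t(X_t)\dd W_t,\qquad t\in[0,T],
\end{equation}
where $W$ is a $d'$-dimensional Brownian motion, $\mathscr L_{X_t}$ is the law of $X_t$, and $b:[0,T]\times\R^d\times\PP_k\to\R^d$ and $\sigma:[0,T]\times\R^d\to\R^{d\times d'}$ are measurable. For the solution with initial law $\gamma$, write $P_t^*\gamma=\mathscr L_{X_t}$ and $P_tf(\gamma)=\E f(X_t)$.

Two tools describe the dependence on $\gamma$. The first is the log-Harnack inequality
$P_t\log f(\gamma)\le\log P_tf(\tilde\gamma)+\frac ct\W_2(\gamma,\tilde\gamma)^2$ for positive bounded $f$, which goes back to \cite{W10}. It is equivalent to the relative entropy bound
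\begin{equation}\label{LH}
\Ent(P_t^*\gamma|P_t^*\tilde\gamma)\le\frac ct\,\W_2(\gamma,\tilde\gamma)^2,\qquad t\in(0,T],\ \gamma,\tilde\gamma\in\PP_2 .
\end{equation}
The second is a Bismut type formula, which writes the intrinsic derivative of $P_tf$ as $\E[f(X_t)M_t]$ with a weight $M_t$ independent of $f$.

For drifts that are regular in the distribution, these results were obtained in \cite{W18,RW,W21}. Huang and Wang \cite{HW} treated $b_t(x,\mu)=b^{(0)}_t(x)+b^{(1)}_t(x,\mu)$. There $b^{(0)}$ is locally in $L^q_tL^p_x$ with $\frac dp+\frac2q<1$, and $b^{(1)}$ is Lipschitz in $x$. For \eqref{LH} they assume that $b^{(1)}$ is Lipschitz in $\mu$ under $\W_2+\W_\alpha$, where $\W_\alpha$ is dual to the functions with modulus of continuity $\alpha$, and $\int_0^1\alpha(r)^2r^{-1}\dd r<\infty$. Their Bismut formula requires the extrinsic derivative of $b^{(1)}$ to have such a modulus.

Huang, Ren and Wang later proved \eqref{LH} for interactions that are uniformly locally in $L^p$ with $p>d$ \cite{HRW1}. For additive noise they also treated interactions in the local Sobolev space $\tilde W^{-\delta,p}$ with $\delta+\frac dp<1$ \cite{HRW2}. Ren \cite{R} obtained a Bismut formula for convolution kernels that are locally in $L^p$, $p>d$, under an additional integrability condition on the gradient of the kernel. All these conditions are sufficient ones, and all make the drift locally square integrable once the law of the solution is inserted.

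We determine how large a singularity \eqref{LH} can bear. Suppose for instance that $\sigma$ is uniformly elliptic and H\"older continuous, and that
$$b_t(x,\mu)=\int h_t(x,y)\mu(\dd y),\qquad |h_t(x,y)|\le F(x,y),$$
with $h$ merely measurable. We prove \eqref{LH} and a Bismut formula as soon as
\begin{equation}\label{KF}
\lim_{r\downarrow0}\ \sup_{w\in\R^{2d}}\int_{|w'-w|\le r}\frac{F(w')}{|w'-w|^{2d-1}}\dd w'=0 .
\end{equation}
The general results, Theorems \ref{T1} and \ref{T3}, also allow nonlinear dependence on $\mu$, singularities in time and an unbounded Lipschitz part. They remove from \cite{HW} the condition on $\alpha$, the separation of the variables and the Sobolev regularity of $\sigma$; see Example \ref{EX} and Remark \ref{RM}.

Theorem \ref{T2} is a converse. For a class of drifts defined by a time-independent majorant, finiteness of the Kato norm is necessary for \eqref{LH}. It is sufficient after multiplying the majorant by a small constant, and this constant cannot be dispensed with. Sharpness refers to such classes: an individual drift may do better through cancellations, and our results neither contain nor follow from those of \cite{HRW2}. We work with weak solutions throughout.

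The log-Harnack inequality is proved in Section 2. Girsanov's theorem and derivative flows are not available at this level of singularity, so we work with the transition density $p$ of the decoupled equation. The key step is an absorption argument giving
$$|\nabla p_{s,t}f|\le C(t-s)^{-1/2}(p_{s,t}f)^{1-1/m},\qquad 0\le f\le1,$$
for a large exponent $m$. The Bismut formula is proved in Section 3.

Several ingredients are known. Gaussian bounds for Kato class drifts are due to Zhang \cite{Z}; see also \cite{BC,KS}. The parametrix along a flow comes from \cite{DM,MPZ}, and it is combined with Kato class drifts for kinetic equations in \cite{RZ}. Our identification of the parametrix series follows an idea of \cite{BP}. Lemma \ref{HK} adapts these works to our assumptions. The passage from gradient bounds to Wasserstein bounds is in the spirit of \cite{K}. Differentiation of $\log p$ along a segment of bounded drifts appears in \cite{LZ}, and Kato class kernels are used for propagation of chaos in \cite{HZZ}.

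\section{Log-Harnack Inequality}

We first state the assumption and the results. We then study the decoupled equation and give the proofs.

\subsection{Assumption and main results}

Let $g_r$ be the density of the normal law $N(0,rI_d)$. We identify densities with measures. A \emph{majorant} is a map
$$N_t(x,\rho)=\sup_{j\ge1}\int F^j_t(x,y)\rho(\dd y)\in[0,\infty],$$
defined for finite nonnegative measures $\rho$, where the $F^j:[0,T]\times\R^{2d}\to[0,\infty)$ are measurable. It is monotone and sublinear in $\rho$.

\begin{enumerate}
\item[{\bf(A)}] There are $K\ge1$, $\theta\in(0,1]$, $q\in(2/\theta,\infty)$, $1\le\ell\in L^q([0,T])$, a measurable $Z:[0,T]\times\R^d\times\PP_k\to\R^d$ and a majorant $N$ with the following properties.
\item[$(A_1)$] The matrix $a=\sigma\sigma^*$ satisfies $K^{-1}I_d\le a\le KI_d$ and $\|a_t(x)-a_t(y)\|\le\ell(t)|x-y|^\theta$.
\item[$(A_2)$] We have $|Z_t(0,\delta_0)|\le K$ and
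\begin{align*}
|Z_t(x,\mu)-Z_t(y,\nu)|&\le K\{|x-y|+\W_k(\mu,\nu)\},\\
|b_t(x,\mu)-Z_t(x,\mu)|&\le N_t(x,\mu),\\
|b_t(x,\mu)-b_t(x,\nu)|&\le N_t(x,|\mu-\nu|)+N_t(x,\mu+\nu)\{\|\mu-\nu\|_{var}+\W_k(\mu,\nu)\}.
\end{align*}
\item[$(A_3)$] Let $\Theta$ be the set of flows $\partial_t\Phi_t=Z_t(\Phi_t,\mu_t)$, $\Phi_0=id$, with $\mu\in C([0,T];\PP_k)$. For every $\lambda\ge1$, the quantity
$$\kappa_\lambda(h):=\sup\int_{|r-s|\le h}\frac{\dd r}{\sqrt{|r-s|}}\int g_{\lambda|r-s|}(z-\Psi_rx)\,N_r\big(z,g_{\lambda|r-s|}(\cdot-\Phi_ry)\big)\dd z$$
tends to $0$ as $h\downarrow0$. Here $r\in[0,T]$, and the supremum is over $s\in[0,T]$, $x,y\in\R^d$ and $\Phi,\Psi\in\Theta$.
\end{enumerate}

If $Z=0$, then $\Theta$ contains only the identity. A measurable function $u$ on $[0,T]\times\R^d$ belongs to the \emph{Kato class} $\KK$ if $(A_3)$ holds with $|u_r(z)|$ in place of $N_r(z,\cdots)$.

Weak solutions are always required to have a pathwise integrable drift. A weak solution of \eqref{E} is \emph{admissible} if $\mu_t=\mathscr L_{X_t}$ is continuous in $\PP_k$ and $(t,x)\mapsto N_t(x,\mu_t)$ belongs to $\KK$. The last requirement is automatic in Example \ref{EX}(1) below.

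\begin{thm}\label{T1}
Assume {\bf(A)}. For every $\gamma\in\PP_k$, equation \eqref{E} has an admissible weak solution with initial law $\gamma$, and it is unique in law. There is a constant $c$ such that
\begin{equation}\label{WK}
\W_k(P_t^*\gamma,P_t^*\tilde\gamma)\le c\,\W_k(\gamma,\tilde\gamma),\qquad t\in[0,T],\ \gamma,\tilde\gamma\in\PP_k .
\end{equation}
If $k=2$, the log-Harnack inequality \eqref{LH} holds.
\end{thm}

For the converse take $\sigma=I_d$, $Z=0$, $k=2$ and $T=1$. Given any majorant $N$, let $\mathscr D(N)$ be the set of drifts $b$ which satisfy $(A_2)$ both for $N$ and for some majorant $L\rho(\R^d)$, where the constant $L$ may depend on $b$. Theorem \ref{T1} applies to each such drift, so no question of well-posedness arises. Let $c_N(t)\in[0,\infty]$ be the least $c$ for which \eqref{LH} holds on $(0,t]$ for all $b\in\mathscr D(N)$. If $N$ does not depend on time, define its Kato norm by
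$$\mathfrak k_N(t)=\sup_{x,y}\int_0^t\frac{\dd r}{\sqrt r}\int g_r(z-x)N(z,g_r(\cdot-y))\dd z .$$

\begin{thm}\label{T2}
Consider time-independent majorants $N$.
\begin{enumerate}
\item[$(1)$] There are $\delta_0,C>0$, depending only on $d$, such that for $t\in(0,1]$,
$$\mathfrak k_N(t)\le C\sqrt{c_N(t)},\qquad\text{and}\qquad c_N(t)\le C\ \text{ if }\ \mathfrak k_N(t)\le\delta_0 .$$
\item[$(2)$] We have $c_{\ee N}(1)<\infty$ for some $\ee>0$ if and only if $\mathfrak k_N(1)<\infty$. We have $\sup_{L>0}c_{LN}(0+)<\infty$ if and only if $(A_3)$ holds.
\item[$(3)$] If $d\ge2$, there is $N$ with $\mathfrak k_N(1)<\infty$ and $c_N(1)=\infty$. So the factor $\ee$ in $(2)$ cannot be omitted.
\end{enumerate}
\end{thm}

\begin{exa}\label{EX}
Let $\|f\|_{\tilde L^p}=\sup_y\|f1_{B(y,1)}\|_{L^p}$. Call $f$ \emph{subcritical} if $t\mapsto\|f_t\|_{\tilde L^p}$ is in $L^{\bar q}([0,T])$ for some $p,\bar q$ with $\frac dp+\frac2{\bar q}<1$. Since $\|g_r*f\|_\infty\le Cr^{-d/(2p)}\|f\|_{\tilde L^p}$ for bounded $r$, subcritical functions are in $\KK$ for every $Z$.

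(1) \emph{The setting of \cite{HW}, with an arbitrary modulus $\alpha$.} Let $b=b^{(0)}+b^{(1)}$ with $b^{(0)}$ subcritical and $b^{(1)}_t(0,\delta_0)$ bounded. Let $b^{(1)}$ be Lipschitz under $|x-y|+\W_k+\W_\alpha$. Mollifying test functions at scale one gives $\W_\alpha\le C(\|\cdot\|_{var}+\W_1)$. Hence $|b^{(1)}_t(x,\mu)-b^{(1)}_t(x,\nu)|\le K'(1+\W_k(\mu,\nu))$. Define componentwise
$$Z_t(x,\mu)=\inf_\nu\{b_t^{(1)}(x,\nu)+K'\W_k(\mu,\nu)\},$$
with $\nu$ in a countable dense subset of $\PP_k$. Then $Z$ is Lipschitz and $b^{(1)}-Z$ is bounded. So $(A_2)$ and $(A_3)$ hold with $N_t(x,\rho)=C(1+|b_t^{(0)}(x)|)\rho(\R^d)$.

If $a,a^{-1}$ are bounded and $|\nabla\sigma|\le\sum_{i\le l}f_i$ with $f_i$ subcritical, Morrey's inequality gives $(A_1)$ with $\theta=\min_i(1-d/p_i)$ and $\ell(t)=C\sum_i(1+\|f_i(t)\|_{\tilde L^{p_i}})^{\theta/(1-d/p_i)}$.

(2) \emph{The interactions of \cite{HRW1}.} For $d<p<\infty$, the map $N(x,\rho)=K\sup\{\rho(|f|):\|f\|_{\tilde L^p}\le1\}$ is a majorant, since countably many continuous $f$ suffice. It satisfies $(A_3)$ for every $Z$.

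(3) Let $Z=0$ and $N(x,\rho)=\int F(x,y)\rho(\dd y)$. Integrating in $r$ shows that $(A_3)$ is equivalent to \eqref{KF}. For $d\ge2$ this includes
$$F(x,y)=|x-y|^{-1}\{\log(\e+|x-y|^{-1})\}^{-\tau},\qquad\tau>1,$$
which is not locally in $L^p$ for any $p>d$. It also includes $F={\rm dist}(\cdot,S)^{-\tau}$ for a hyperplane $S\subset\R^{2d}$ and $0<\tau<1$. When $S=\{x_1=0\}$ and $\tau\ge\frac12$, the drift may fail to be locally square integrable at every time.
\end{exa}

\begin{rem}\label{RM}
The flows in $(A_3)$ cannot be left out. In \cite{HW} the supremum over unit balls is taken outside the time integral, whereas in Example \ref{EX} it is inside. A change of this kind is needed when $b^{(1)}$ is unbounded. Indeed, let $d=\sigma=T=1$ and
$$b_t(x)=x+\sum_{j\ge1}j\,{\rm sgn}(x-10^j\e^t)1_{\{|x-10^j\e^t|\le1\}} .$$
The $j$-th term meets a given unit ball for a time at most $4\cdot10^{-j}$. So the sum is bounded in $L^4([0,1]\times B(y,1))$, uniformly in $y$.

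The process $Y_t=X_t-10^j\e^t$ has drift $Y+j\,{\rm sgn}\,Y$ on $[-1,1]$. Apply It\^o's formula to $\e^{-j|Y|}$, cut off smoothly between $|Y|=\frac12$ and $|Y|=1$. Starting from $\pm j^{-1/2}$, we find that $Y$ hits $0$ before time $1$ with probability at most $\e^{-\sqrt j}+Cj^2\e^{-j/2}$. Thus the two initial points approach each other while the total variation distance at time $1$ tends to $2$. By Pinsker's inequality, \eqref{LH} fails.
\end{rem}

\subsection{Estimates for the decoupled equation}

In this subsection and the next, $C,C_1,C_2$ depend only on $d,k,K,T,\theta,q$ and $\|\ell\|_{L^q}$. Replacing each $F^j$ by $F^j+1$ increases $\kappa_\lambda(h)$ by at most $4\sqrt h$, so we assume $N_t(x,\rho)\ge\rho(\R^d)$.

Kernels act on functions to the right and on measures to the left, and $\nabla$ acts on their first space variable. Relations between densities are understood for almost every value of the last variable. We put
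$$(u\otimes v)_{s,t}(x,y)=\int_s^t\!\!\int u_{s,r}(x,z)v_{r,t}(z,y)\dd z\dd r .$$

Fix $\Phi\in\Theta$ and write $Z_t(x)$ for the field generating it. The maps $\Phi_{s,t}=\Phi_t\circ\Phi_s^{-1}$ have Lipschitz constant at most $\e^{K|t-s|}$. For $s<t$ let
$$G^\lambda_{s,t}(x,y)=g_{\lambda(t-s)}(\Phi_s^{-1}x-\Phi_t^{-1}y),\qquad \xi=\frac{|y-\Phi_{s,t}x|}{\sqrt{t-s}} .$$
A change of variables gives
\begin{equation}\label{CK}
\int G^\lambda_{s,r}(x,z)G^\lambda_{r,t}(z,y)\dd z\le CG^\lambda_{s,t}(x,y).
\end{equation}
Let $\tilde p_{s,t}(x,y)$ be the centred Gaussian density with covariance $\int_s^ta_r(\Phi_{t,r}y)\dd r$, evaluated at $x-\Phi_{t,s}y$. From now on we fix $\lambda\ge1$, depending only on $K$ and $T$, such that
\begin{equation}\label{FR}
|\nabla\tilde p|\le\frac{C\xi\,\tilde p}{\sqrt{t-s}},\qquad|\nabla^2\tilde p|\le\frac{C(1+\xi^2)\tilde p}{t-s},\qquad(1+\xi)^3\tilde p\le CG^{\lambda/2}.
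\end{equation}
Set $\Lambda=6\lambda$ and $\kappa=\kappa_{\Lambda\e^{2KT}}$. For a closed interval $I\subset[0,T]$ define
$$[u]_I=\sup_{\Psi\in\Theta,\,x\in\R^d,\,s\in[0,T]}\int_I\frac{\dd r}{\sqrt{|r-s|}}\int g_{\Lambda|r-s|}(\Psi_r^{-1}z-x)|u_r(z)|\dd z,$$
$$\|u\|_I=\big[\sqrt{\cdot-\min I}\;u\big]_I .$$
These are complete norms on functions defined almost everywhere, and $[u]_I$ is subadditive in $I$. Since $g_{r+r'}=g_r*g_{r'}$, the supremum may be restricted to $s\in I$. We shall often use
\begin{equation}\label{OM}
\frac{\sqrt{t-s}}{\sqrt{(r-s)(t-r)}}\le\omega(r):=\frac1{\sqrt{r-s}}+\frac1{\sqrt{t-r}},\qquad s<r<t .
\end{equation}

\begin{lem}\label{KA}
For $\lambda'\in\{\lambda,2\lambda\}$,
\begin{equation}\label{3G}
\int_s^t\omega(r)\int G^{\lambda'}_{s,r}(x,z)|u_r(z)|G^{\lambda'/2}_{r,t}(z,y)\dd z\dd r\le C[u]_{[s,t]}G^{\lambda'}_{s,t}(x,y).
\end{equation}
For a finite measure $\rho$, the function $u_r(z)=N_r(z,\rho G^\Lambda_{s_0,r})1_{\{r>s_0\}}$ satisfies
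\begin{equation}\label{NK}
[u]_I\le C\rho(\R^d)\kappa(|I|),\qquad I\subset[s_0,T],
\end{equation}
and it belongs to $\KK$ under $(A_3)$.
\end{lem}

\begin{proof}
For \eqref{3G}, which is a form of an estimate in \cite{Z}, write $x,z,y$ for $\Phi_s^{-1}x,\Phi_r^{-1}z,\Phi_t^{-1}y$. If $\tau_1+\tau_2=t-s$, then
$$\frac{|x-y|^2}{t-s}\le\frac{|x-z|^2}{\tau_1}+\frac{|z-y|^2}{\tau_2}.$$
Take $\tau_2=(t-r)/2$ if $r\le(s+t)/2$, so that $\tau_1\ge\frac32(r-s)$. Otherwise take $\tau_2=t-r$. The ratio $G^{\lambda'}_{s,r}G^{\lambda'/2}_{r,t}/G^{\lambda'}_{s,t}$ is then at most $Cg_{3\lambda'(r-s)}(z-x)$ in the first case and $Cg_{3\lambda'(t-r)}(z-y)$ in the second. As $3\lambda'\le\Lambda$, this proves \eqref{3G}.

For \eqref{NK}, sublinearity reduces us to $\rho=\delta_y$. We take $s_0=0$ to simplify the notation. Let
$$J_r(\tau,\tau';x,y)=\int g_{\Lambda\tau}(\Psi_r^{-1}z-x)N_r\big(z,g_{\Lambda\tau'}(\Phi_r^{-1}\cdot-y)\big)\dd z .$$
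The Lipschitz bounds for the flows give, for all $s,x,y$,
\begin{equation}\label{JJ}
\int_{|r-s|\le|I|}|r-s|^{-1/2}J_r(|r-s|,|r-s|;x,y)\dd r\le C\kappa(|I|).
\end{equation}
We must bound $\int_I|r-s|^{-1/2}J_r(|r-s|,r;x,y)\dd r$ for $s\in I$.

If $r\ge s/2$, then $g_{\Lambda r}\le3^{d/2}g_{\Lambda s}*g_{\Lambda|r-s|}$. So this part is bounded by a constant times an average of \eqref{JJ} over $y$. If $r<s/2$, then $r\le s-r\le|I|$ and $g_{\Lambda(s-r)}\le3^{d/2}g_{\Lambda s}*g_{\Lambda r}$. So this part is bounded by a constant times an average over $x$ of \eqref{JJ} with base time $0$.

The same proof works for every larger $\Lambda$, which gives $u\in\KK$.
\end{proof}

Call a drift $\beta\in\KK$ \emph{small on $I$} if $[\beta]_I+|I|^{\theta/2-1/q}\le\delta$. The constant $\delta\in(0,1]$ has the same dependence as $C$. It is chosen in the proofs of the next two lemmas, where the constants $C$ do not depend on it. Consider
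\begin{equation}\label{LE}
\dd X_t=\{Z_t(X_t)+\beta_t(X_t)\}\dd t+\sigma_t(X_t)\dd W_t,\qquad t\in I .
\end{equation}

\begin{lem}\label{HK}
If $\beta$ is small on $I$, then \eqref{LE} is weakly well-posed. It has a transition density $p=p^\beta$ which is $C^1$ in $x$, and
\begin{align}
&C^{-1}G^{1/C}\le p\le CG^\lambda,\qquad|\nabla p|\le C(t-s)^{-1/2}G^\lambda,\label{GB}\\
&|p-\tilde p|+\sqrt{t-s}\,|\nabla p-\nabla\tilde p|\le C\delta G^\lambda.\label{CL}
\end{align}
If $\beta'$ is also small on $I$, then
\begin{equation}\label{DU}
p^{\beta'}-p^\beta=p^{\beta'}\otimes\{(\beta'-\beta)\cdot\nabla p^\beta\}.
\end{equation}
\end{lem}

\begin{proof}
(a) \emph{The series.} Let $\mathcal A_s$ be the generator of \eqref{LE}. Then $H:=(\partial_s+\mathcal A_s)\tilde p=H^0+\beta\cdot\nabla\tilde p$, where
$$H^0_{s,t}(x,y)=\tfrac12{\rm tr}\{(a_s(x)-a_s(\Phi_{t,s}y))\nabla^2\tilde p\}+(Z_s(x)-Z_s(\Phi_{t,s}y))\cdot\nabla\tilde p .$$
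By \eqref{FR}, $|H^0|\le C\ell(s)(t-s)^{\theta/2-1}G^{\lambda/2}$. For $i=0,1$, H\"older's inequality gives
$$\int_s^t(r-s)^{-i/2}\ell(r)(t-r)^{\theta/2-1}\dd r\le C\delta(t-s)^{-i/2}.$$
Together with \eqref{CK}, \eqref{OM} and \eqref{3G}, this shows that
$$|u|\le(t-s)^{-i/2}G^\lambda\quad\Longrightarrow\quad|u|\otimes|H|\le C\delta(t-s)^{-i/2}G^\lambda .$$
So for small $\delta$ the series $p:=\sum_{j\ge0}\tilde p\otimes H^{\otimes j}$ and the series of gradients converge. We obtain \eqref{CL} and the upper bounds in \eqref{GB}.

Each term is $C^1$ in $x$, by induction. Indeed, in $u\otimes H$ the part $r\ge s+\ee$ is $C^1$ by dominated convergence, using \eqref{3G} with $\lambda'=2\lambda$. The remaining part and its gradient tend to zero uniformly as $\ee\downarrow0$, because $\beta\in\KK$.

Finally, $p^{\beta'}=\tilde p+p^{\beta'}\otimes\{(\beta'-\beta)\cdot\nabla\tilde p\}+p^{\beta'}\otimes H$. Iterating this identity gives \eqref{DU}.

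(b) \emph{Identification.} Let $X$ be any weak solution starting from $(s,x)$. Put $t_1=\max I$ and $\tau=t_1\wedge\inf\{t:\int_s^t|\beta_r(X_r)|\dd r\ge j\}$.

For $f\in C_b(\R^d)$, $\tilde p_{r,t}f\to f$ boundedly and locally uniformly as $r\uparrow t$. This is because the Jacobian of $\Phi_{r,t}$ tends to $1$, and for bounded $\xi$ the covariance varies with $y$ by $O((t-r)^{1-1/q+\theta/2})=o(t-r)$. It\^o's formula therefore yields
\begin{equation}\label{IT}
\E\,\tilde p_{\tau\wedge t,t}f(X_{\tau\wedge t})=\tilde p_{s,t}f(x)+\E\int_s^{\tau\wedge t}H_{r,t}f(X_r)\dd r
\end{equation}
whenever $\E\int_s^{\tau\wedge t}(t-r)^{-1/2}|\beta_r(X_r)|\dd r<\infty$. By Fubini's theorem this is so for almost every $t$. The identity extends to bounded measurable $f$.

For $u=\tilde p,\,p^0,\,H^0$, denote the operator $\psi\mapsto\int_\cdot^{t_1}u_{\cdot,t}\psi_t\dd t$ by $\tilde{\mathcal R},\mathcal R,\mathcal Q$ respectively. Let $\nu_\tau(\psi)=\E\int_s^\tau\psi_r(X_r)\dd r$. Take $f=\psi_t$ in \eqref{IT} and integrate in $t$:
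$$\nu_\tau(\psi-\mathcal Q\psi)+\E\tilde{\mathcal R}\psi(\tau,X_\tau)=\tilde{\mathcal R}\psi(s,x)+\nu_\tau(\beta\cdot\nabla\tilde{\mathcal R}\psi).$$
This holds for all measurable $\psi$ with $\sup_y|\psi_\cdot(y)|\in L^q(I)$. On this space $\mathcal Q$ has norm at most $C\delta<1$, and $\mathcal R=\tilde{\mathcal R}(1-\mathcal Q)^{-1}$. Hence, for bounded $\psi$,
$$\nu_\tau(\psi)+\E\mathcal R\psi(\tau,X_\tau)=\mathcal R\psi(s,x)+\nu_\tau(\beta\cdot\nabla\mathcal R\psi).$$
If $|\psi|\le|\beta|$, then $|\mathcal R\psi|+|\nabla\mathcal R\psi|\le C\delta\le\frac12$. It follows that $\nu_\tau(|\beta|)\le2$. Letting $j\to\infty$, the occupation measure $\nu=\nu_{t_1}$ satisfies
$$\nu(|\beta|)<\infty,\qquad\nu(\psi)=\mathcal R\psi(s,x)+\nu(\beta\cdot\nabla\mathcal R\psi).$$
By \eqref{DU}, the measure $p_{s,t}(x,y)\dd t\dd y$ has the same properties. The difference $\nu'$ of the two measures satisfies $|\nu'|(|\beta|)\le\frac12|\nu'|(|\beta|)$. Thus $\beta\nu'=0$, and then $\nu'=0$.

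Now \eqref{IT} holds with $\tau=t_1$ for every $t$. It shows that $X_t$ has density $\tilde p+p\otimes H=p$. Uniqueness in law and the Markov property follow by conditioning \cite[Section 6.2]{SV}.

(c) \emph{Existence and the lower bound.} For $\beta^j=\beta1_{\{|\beta|\le j\}}$, weak solutions exist by Skorokhod's theorem and Girsanov's theorem. Their transition densities are at most $CG^\lambda$, so their laws are tight. The marginals of a limit law obey the same bound. Approximating $\beta$ in $L^1(G^\lambda_{s,t}(x,y)\dd t\dd y)$ by bounded continuous functions, we see that the limit solves the martingale problem for \eqref{LE}.

For small $\delta$, \eqref{CL} gives $p\ge C^{-1}(t-s)^{-d/2}$ when $|\Phi_s^{-1}x-\Phi_t^{-1}y|\le\sqrt{t-s}$. The usual chaining along the segment from $\Phi_s^{-1}x$ to $\Phi_t^{-1}y$, in $O(1+\xi^2)$ steps, gives the lower bound in \eqref{GB}.
\end{proof}

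Let $X$ solve \eqref{LE} from $(s,x)$, and let $\|\cdot\|_j$ denote the $L^j(\mathbb P)$ norm. Integrate \eqref{3G} in $y$, starting from each intermediate time. This bounds the conditional expectation of every future increment of $\int_s^\cdot\omega(r)|u_r(X_r)|\dd r$ by $C[u]_{[s,t]}$. By Khasminskii's lemma,
\begin{equation}\label{KH}
\Big\|\int_s^t\omega(r)|u_r(X_r)|\dd r\Big\|_j\le Cj\,[u]_{[s,t]},\qquad j\ge1 .
\end{equation}
For a vector $e\in\R^d$ and a vector field $v$, put
$$M(e,v)=e\cdot\nabla\log p_{s,t}(x,X_t)+\int_s^tv_r(X_r)\cdot\nabla\log p_{r,t}(X_r,X_t)\dd r .$$
The Gaussian constants in \eqref{GB} do not match, so \eqref{GB} does not give the high moments of $\nabla\log p$ that we need. The next lemma does.

\begin{lem}\label{SC}
Let $n=k+3$, and let $\beta$ be small on $I\supset[s,t]$. Then
\begin{align}
\|\nabla\log p_{s,t}(x,X_t)\|_{n+1}&\le C(t-s)^{-1/2},\label{S1}\\
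\|M(e,v)\|_n&\le C(t-s)^{-1/2}\big(|e|+\|v\|_{[s,t]}\big).\label{S2}
\end{align}
\end{lem}

\begin{proof}
(a) Let $m=n+2$. Fix $t$ and a measurable $f$ with $0<\ee\le f\le1$. Put
$$u_s=p_{s,t}f,\qquad w_s=u_s^{1/m},\qquad S=\sup_{s<t,\,x}\sqrt{t-s}\,|\nabla w_s(x)| .$$
Then $S<\infty$ by \eqref{GB}. We show that $S<R^2$ for a constant $R\ge1$ to be chosen.

Suppose that $S\ge R^2$. Fix $(s,x)$ and set
$$w=w_s(x),\qquad L=S\sqrt{2/(t-s)},\qquad r=R^2w/L,\qquad s'=s+r^2 .$$
Since $w\le1$, we have $r^2\le(t-s)/2$, so $w_{s'}$ is $L$-Lipschitz. In the rest of this step, $p$, $G^\lambda$ and $\xi$ are evaluated at $(s,x,s',y)$.

Integrate $w_{s'}(y)\le w_{s'}(y')+L|y-y'|$ against $p_{s,s'}(x,y')\dd y'$. Jensen's inequality gives $p_{s,s'}w_{s'}(x)\le w$, so
$$w_{s'}(y)\le w+CLr(1+\xi),\qquad\text{hence}\qquad u_{s'}(y)\le CR^{2m}w^m(1+\xi)^m .$$
By \eqref{FR} and \eqref{CL}, and by separating the cases $\xi\le R$ and $\xi>R$,
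$$r|\nabla p|\le C\xi p+C\delta(1+\xi)G^\lambda\le CRp+C(R^{-2m}+\delta)(1+\xi)^{2m+1}G^\lambda .$$
We integrate this against $u_{s'}$ and use $p_{s,s'}u_{s'}(x)=w^m$. If $\delta\le R^{-2m}$, we get $r|\nabla u_s(x)|\le CRw^m$. Therefore
$$|\nabla w_s(x)|\le C_1Rw/r=C_1L/R,$$
where $C_1\ge1$ does not depend on $R$ or $\delta$. Choose $R=2C_1$ and then $\delta\le R^{-2m}$. Taking the supremum over $(s,x)$ gives $S\le S/\sqrt2$, a contradiction.

(b) Apply (a) to $f=\ee\vee1_U$ and let $\ee\downarrow0$. For every Borel set $U$,
$$\sqrt{t-s}\,|\nabla p_{s,t}1_U(x)|\le C\,\mathbb P(X_t\in U)^{1-1/m}.$$
For $U=\{\pm\sqrt{t-s}\,\partial_i\log p_{s,t}(x,\cdot)>\tau\}$ this gives $\mathbb P(X_t\in U)\le(C/\tau)^m$. Since $m>n+1$, \eqref{S1} follows.

(c) Let $A_r=\int_s^r(t-r')^{-1/2}|v_{r'}(X_{r'})|\dd r'$ and $Y_r=\sqrt{t-r}\,|\nabla\log p_{r,t}(X_r,X_t)|$. By \eqref{OM} and \eqref{KH}, $\|A_t\|_j\le Cj(t-s)^{-1/2}\|v\|_{[s,t]}$. By \eqref{S1} and the Markov property, $\E\int_s^tY_r^{n+1}\dd A_r\le C\E A_t$. H\"older's inequality, first for $\dd A$ and then for $\mathbb P$, gives
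$$\E\Big(\int_s^tY_r\dd A_r\Big)^n\le\big(\E A_t^{n^2}\big)^{\frac1{n+1}}\Big(\E\int_s^tY_r^{n+1}\dd A_r\Big)^{\frac n{n+1}}.$$
This proves \eqref{S2}.
\end{proof}

\begin{lem}\label{ST}
Let $\beta,\beta'$ be small on $[s,t]$. Put $\mu=p^\beta_{s,t}(x,\cdot)$, $\nu=p^{\beta'}_{s,t}(x',\cdot)$ and $D=|x-x'|+\|\beta-\beta'\|_{[s,t]}$. Then
$$\W_k(\mu,\nu)\le CD,\qquad\Ent(\mu|\nu)\le\frac{CD^2}{t-s}.$$
\end{lem}

\begin{proof}
Join $\mu$ to $\nu$ by densities $(\rho_u)_{u\in[0,2]}$, first moving the starting point along a segment and then the drift. All drifts on the segment are small. By \eqref{DU} and dominated convergence, $\rho_u$ is piecewise $C^1$ in $u$, and
\begin{equation}\label{DR}
\int f\,\partial_u\rho_u=\E[f(X_t)M],\qquad\E M=0,\qquad\|M\|_n\le CD(t-s)^{-1/2}.
\end{equation}
Here $X$ is the process corresponding to $u$, and $M$ is $M(x'-x,0)$ or $M(0,\beta'-\beta)$.

(a) Let $n^*<k^*$ be the conjugate exponents of $n$ and $k$. We claim that for $f\in C_c^\infty(\R^d)$ there is a number $c_f$ with
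\begin{equation}\label{PO}
\|f(X_t)-c_f\|_{n^*}\le C\sqrt{t-s}\,\|\nabla f(X_t)\|_{k^*}.
\end{equation}
Write $\beta$ and $p$ for the drift and density of $X$. Take a smooth probability density $\chi$ supported in the unit ball, and set
$$f_r=f\circ\Phi_{r,t},\qquad\varphi_r(z)=\int f_r(z+\sqrt{t-r}\,y)\chi(y)\dd y .$$
By the lower bound in \eqref{GB}, the average of $|\nabla f_r|$ over $B(z,\sqrt{t-r})$ is at most $Cp_{r,t}|\nabla f|(z)$. Moreover, $\partial_rf_r+Z_r\cdot\nabla f_r=0$ almost everywhere, and $Z_r$ is Lipschitz. Differentiating under the integral, with the second space derivative placed on $\chi$, we get
$$|\nabla\varphi_r|\le Cp_{r,t}|\nabla f|,\qquad|(\partial_r+\mathcal A_r)\varphi_r|\le C\{(t-r)^{-1/2}+|\beta_r|\}\,p_{r,t}|\nabla f| .$$
Let $Y^*$ be the supremum of the martingale $p_{r,t}|\nabla f|(X_r)$. By It\^o's formula and the Burkholder--Davis--Gundy inequality,
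$$\|f(X_t)-\varphi_s(X_s)\|_{n^*}\le C\Big\|Y^*\Big(\sqrt{t-s}+\int_s^t|\beta_r(X_r)|\dd r\Big)\Big\|_{n^*}.$$
H\"older's inequality, \eqref{KH} and Doob's inequality now give \eqref{PO}.

By \eqref{DR} and \eqref{PO}, $|\int f\partial_u\rho_u|\le CD\|\nabla f\|_{L^{k^*}(\rho_u)}$. By duality, $\rho_u$ solves a continuity equation whose velocity field has norm at most $CD$ in $L^k(\rho_u(y)\dd y\dd u)$. The $\W_k$-speed of such a curve is at most the $L^k(\rho_u)$ norm of its velocity \cite[Theorem 8.3.1]{AGS}. Hence $\W_k(\mu,\nu)\le CD$.

(b) By \eqref{GB},
\begin{equation}\label{LR}
\log\frac{\mu(y)}{\nu(y)}\le C\Big(1+\frac{|y-\Phi_{s,t}x'|^2}{t-s}\Big).
\end{equation}
If $|x-x'|^2\ge t-s$, integrating \eqref{LR} against $\mu$ gives the entropy bound.

Otherwise \eqref{LR} gives $\int(\mu+\nu)(1+\log^+\frac\mu\nu)^2\le C$. Since $\partial_u\log\rho_u(X_t)=\E[M|X_t]$ and $n\ge4$,
$$\|\mu^{1/4}-\nu^{1/4}\|_{L^4(\R^d)}\le\frac14\int_0^2\|\partial_u\log\rho_u\|_{L^4(\rho_u)}\dd u\le\frac{CD}{\sqrt{t-s}} .$$
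We use the elementary inequality $\tau\log\tau-\tau+1\le C(\sqrt\tau-1)^2(1+\log^+\tau)$ and then the Cauchy--Schwarz inequality:
$$\Ent(\mu|\nu)\le C\int(\mu^{1/4}-\nu^{1/4})^2\sqrt{\mu+\nu}\,\Big(1+\log^+\frac\mu\nu\Big)\le\frac{CD^2}{t-s}.$$
This completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

(a) \emph{A contraction for the drift.} Fix $s\in[0,T)$, $\gamma\in\PP_k$ and $I=[s,s+h]\cap[0,T]$. Since $Z$ is Lipschitz, the deterministic Vlasov equation
$$\partial_t\Phi_{s,t}=Z_t(\Phi_{s,t},\bar\mu_t),\qquad\bar\mu_t=\gamma\circ\Phi_{s,t}^{-1},\qquad\Phi_{s,s}=id$$
has a unique solution on $[s,T]$. Setting $\bar\mu_t=\gamma$ for $t<s$, we obtain a flow $\Phi\in\Theta$, to which we apply the preceding lemmas.

For $\W_k(\gamma,\gamma')\le1$ and $\beta$ small on $I$, define
$$\nu_t=\gamma'p^\beta_{s,t},\qquad\mathcal T(\gamma',\beta)_t=b_t(\cdot,\nu_t)-Z_t(\cdot,\bar\mu_t),\qquad t\in I .$$
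By \eqref{GB}, $\nu_t$ is continuous in $\PP_k$ and $\W_k(\nu_t,\bar\mu_t)\le C$. So $(A_2)$ shows that $\mathcal T(\gamma',\beta)$ belongs to
$$\mathcal B(\gamma')=\{u:\ |u_t|\le C_1N_t(\cdot,\gamma'G^\Lambda_{s,t})\text{ a.e. on }I\times\R^d\}.$$
This set is complete under $\|\cdot\|_I$. By Lemma \ref{KA}, its elements are small on $I$ once $h$ and $\kappa(h)$ are small enough.

Take two pairs $(\gamma_i,\beta_i)$ as above and a coupling $\pi$ of $\gamma_1,\gamma_2$. Put
\begin{equation}\label{RH}
\begin{split}
D&=\Big(\int|x-x'|^k\dd\pi\Big)^{1/k}+\|\beta_1-\beta_2\|_I,\\
\rho&=D(\gamma_1+\gamma_2)+\int\!\!\int_0^1|x-x'|\,\delta_{x+u(x'-x)}\dd u\,\pi(\dd x,\dd x').
\end{split}
\end{equation}
Then $\rho(\R^d)\le3D$. Use the gradient bound in \eqref{GB} to change the starting point, and \eqref{DU}, \eqref{OM} and \eqref{3G} to change the drift. This gives
\begin{equation}\label{P1}
\sqrt{t-s}\,|\nu^1_t-\nu^2_t|\le C\rho G^{2\lambda}_{s,t}.
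\end{equation}
In particular $\sqrt{t-s}\,\|\nu_t^1-\nu_t^2\|_{var}\le CD$. Lemma \ref{ST} and the convexity of $\W_k^k$ give $\W_k(\nu^1_t,\nu^2_t)\le CD$. Hence, by $(A_2)$,
\begin{equation}\label{P2}
\sqrt{t-s}\,|b_t(\cdot,\nu_t^1)-b_t(\cdot,\nu_t^2)|\le CN_t(\cdot,\rho G^{2\lambda}_{s,t}).
\end{equation}
With $\pi$ optimal, \eqref{NK} yields
$$\|\mathcal T(\gamma_1,\beta_1)-\mathcal T(\gamma_2,\beta_2)\|_I\le C_2\kappa(h)\{\W_k(\gamma_1,\gamma_2)+\|\beta_1-\beta_2\|_I\}.$$
Fix $h$ so small that also $C_2\kappa(h)\le\frac12$. This choice does not depend on $s$ or $\gamma$. Then $\mathcal T(\gamma',\cdot)$ has exactly one fixed point $\beta^{\gamma'}$ among the small drifts, and
\begin{equation}\label{BL}
\|\beta^{\gamma_1}-\beta^{\gamma_2}\|_I\le\W_k(\gamma_1,\gamma_2).
\end{equation}

(b) \emph{Well-posedness and \eqref{WK}.} The solution of \eqref{LE} with drift $\beta^{\gamma'}$ and initial law $\gamma'$ solves \eqref{E} on $I$. It is admissible by Lemma \ref{KA}. Concatenation gives a solution on $[0,T]$.

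Conversely, suppose that an admissible solution has marginals $\mu_t$ with $\mu_s=\gamma'$. The drift $b_t(\cdot,\mu_t)-Z_t(\cdot,\bar\mu_t)$ is in $\KK$, so it is small on some $[s,s+h']$. It is a fixed point of $\mathcal T(\gamma',\cdot)$ there, and thus equals $\beta^{\gamma'}$. By continuation, the marginals of admissible solutions are unique on $[0,T]$. Lemma \ref{HK} then gives uniqueness in law.

By (a), the solution map from time $s$ to any $t\in I$ is Lipschitz in $\W_k$ on pairs at distance at most one. Subdividing a geodesic removes this restriction. Iteration gives \eqref{WK}.

(c) \emph{The entropy.} Let $k=2$ and $s=(t-h)^+$. By \eqref{WK}, it suffices to prove
\begin{equation}\label{EN}
\Ent(\mu_t|\nu_t)\le\frac C{t-s}\W_2(\mu_s,\nu_s)^2
\end{equation}
for the marginals of any two solutions. Let $\pi$ be an optimal coupling of $\mu_s$ and $\nu_s$, and let $p,p'$ be the two decoupled transition densities. By convexity,
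$$\Ent(\mu_t|\nu_t)\le\int\Ent\big(p_{s,t}(x,\cdot)\,|\,p'_{s,t}(x',\cdot)\big)\dd\pi .$$
If $\W_2(\mu_s,\nu_s)\le1$, then \eqref{EN} follows from Lemma \ref{ST} and \eqref{BL}.

Otherwise, apply \eqref{GB} to each solution with its own Vlasov flow, $\Phi$ or $\Phi'$. As in \eqref{LR}, the integrand is at most $C(1+|\Phi_{s,t}x-\Phi'_{s,t}x'|^2/(t-s))$. Gronwall's inequality gives $\int|\Phi_{s,t}x-\Phi'_{s,t}x'|^2\dd\pi\le C\W_2(\mu_s,\nu_s)^2$, and \eqref{EN} follows again. \qed

\subsection{Proof of Theorem \ref{T2}}

(1) Since $g_r=g_t*g_{r-t}$ and $N$ is sublinear, $\mathfrak k_N$ is subadditive. A change of the time variable then gives
\begin{equation}\label{KK}
\mathfrak k_N(h)\le\kappa_1(h),\qquad\kappa_{\lambda'}(h)\le2\lceil\lambda'\rceil\,\mathfrak k_N(h),\qquad h\le1\le\lambda' .
\end{equation}
The proof of Theorem \ref{T1} used $(A_3)$ only to make $\kappa(h)$ small and to place the drifts in $\KK$. For $b\in\mathscr D(N)$ the latter is achieved by intersecting $\mathcal B(\gamma')$ with $\{|u|\le\|b\|_\infty\}$. So if $\mathfrak k_N(t)\le\delta_0$, that proof applies on $[0,t]$ with $h=t\wedge h_0$, where $\delta_0$ and $h_0$ depend only on $d$. This gives $c_N(t)\le C$.

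Conversely, assume $c_N(t)<\infty$. Fix $x,y\in\R^d$ and $j\ge1$. Let $e_1$ be the first coordinate vector, and put
$$N^j(z,\rho)=\max_{i\le j}\int(F^i(z,\cdot)\wedge j)\dd\rho,\qquad U=\{z:z_1>x_1\},$$
$$\gamma=\tfrac12(\delta_x+\delta_y),\qquad\mu_r=\gamma*g_r,\qquad b_r(z,\mu)=N^j(z,\mu)\,(\mu(U)-\mu_r(U))^+e_1 .$$
Then $b\in\mathscr D(N)$ and $P_r^*\gamma=\mu_r$. Let $\nu_r$ be the solution starting from the translate of $\gamma$ by $\ee e_1$. Pinsker's inequality gives
\begin{equation}\label{PI}
\|\nu_r-\mu_r\|_{var}\le\ee\sqrt{2c_N(t)/r},\qquad 0<r\le t .
\end{equation}
The drift is a nonnegative multiple of $e_1$, so
$$\nu_r(U)-\mu_r(U)\ge\tfrac12\mathbb P(-\ee<W^1_r\le0)=\frac{\ee+o(\ee)}{2\sqrt{2\pi r}} .$$
Let $u_r(z)=\mathbb P(z+W_{t-r}\in U)$. Then $\partial_1u_r\ge0$, and $\partial_1u_r(z)\ge(2\pi t)^{-1/2}\e^{-|z-x|^2/(2r)}$ for $r\le t/2$. By It\^o's formula,
$$\nu_t(U)-\mu_t(U)\ge\int_0^{t/2}(\nu_r(U)-\mu_r(U))\int N^j(z,\nu_r)\,\partial_1u_r(z)\,\nu_r(\dd z)\dd r .$$
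Divide by $\ee$ and let $\ee\downarrow0$, using \eqref{PI} and Fatou's lemma. Next use $\mu_r\ge\frac12g_r(\cdot-x)$ and $\mu_r\ge2^{-1-d/2}g_{r/2}(\cdot-y)$, and let $j\to\infty$. We obtain
\begin{equation}\label{NE}
\int_0^{t/2}\frac{\dd r}{\sqrt r}\int g_{r/2}(z-x)N(z,g_{r/2}(\cdot-y))\dd z\le C\sqrt{c_N(t)} .
\end{equation}
Thus $\mathfrak k_N(t)\le4\mathfrak k_N(t/4)\le C\sqrt{c_N(t)}$.

(2) This follows from (1), \eqref{KK} and $\mathfrak k_{LN}=L\mathfrak k_N$.

(3) Let $B_j$ be the open ball with centre $y_j=4je_1$ and radius $1/j$. Put $N(x,\rho)=L\sum_jj\rho(B_j)$, with $L$ to be chosen. For $d\ge2$ we have $\int_0^1r^{-1/2}g_r(w)\dd r\le C|w|^{1-d}\e^{-|w|^2/4}$, so $\mathfrak k_N(1)<\infty$. With $0/0=0$, the drift
$$b(x,\mu)=-Lj\big(\mu(B_j)-\tfrac12\big)^+\frac{x-y_j}{|x-y_j|}$$
belongs to $\mathscr D(N)$. Brownian motion started on $\partial B_j$ never gives $B_j$ a mass above $\frac12$. It is therefore the solution from that point, and the mass it gives $B_j$ at time $1$ tends to $0$ as $j\to\infty$.

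Now start from $y_j$. As long as $\mu_t(B_j)\ge\frac34$, the inward speed is at least $Lj/4$. Apply the one-dimensional comparison theorem to $|X_t-y_j|^2$. During this time, $|X_t-y_j|$ is stochastically smaller than $|\zeta|$, where $\zeta$ has the stationary density proportional to $\e^{-Lj|\zeta|/2}$. For $L$ large, depending only on $d$, this gives $\mu_t(B_j)\ge\frac78$. By continuity in $t$, it follows that $\mu_1(B_j)\ge\frac78$.

The two initial laws are at distance $1/j$. Pinsker's inequality shows that $c_N(1)=\infty$. \qed

\begin{rem}
The proof of \eqref{NE} also applies to time-dependent majorants. So finiteness of the forward Kato integral from time $0$ remains necessary; we do not claim this for the part $r<s$ of $(A_3)$. For example, $f_t(x)=t^{-1/2}\{\log(\e/t)\}^{-1}1_{\{|x|^2\le t\}}$ belongs to $L^q_tL^p_x$ whenever $\frac dp+\frac2q=1$. By \eqref{NE}, $c_N\equiv\infty$ for $N_t(x,\rho)=f_t(x)\rho(\R^d)$.
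\end{rem}

\section{Bismut Formula}

For $\gamma\in\PP_k$ and $\phi\in L^k(\gamma):=L^k(\R^d\to\R^d;\gamma)$, let $\gamma_\ee^\phi=\gamma\circ(id+\ee\phi)^{-1}$. We say that $P_tf$ is \emph{intrinsically differentiable} at $\gamma$ if
$$D^I_\phi P_tf(\gamma)=\lim_{\ee\downarrow0}\frac{P_tf(\gamma^\phi_\ee)-P_tf(\gamma)}\ee$$
exists and is a bounded linear functional of $\phi\in L^k(\gamma)$.

\subsection{Main result}

We assume that the drift has an extrinsic derivative. No continuity of this derivative is required in any variable.

\begin{enumerate}
\item[{\bf(B)}] Assumption {\bf(A)} holds with $N_t(x,\rho)=\int F_t(x,y)\rho(\dd y)$, and with $\W_1$ in place of $\W_k$ in the last inequality of $(A_2)$. There is a measurable function $D^Eb_t(x,\mu)(y)$ such that
$$\lim_{\ee\downarrow0}\frac{b_t(x,(1-\ee)\mu+\ee\nu)-b_t(x,\mu)}\ee=\int D^Eb_t(x,\mu)(y)\,\nu(\dd y)$$
whenever $\mu,\nu\in\PP_k$ and $N_t(x,\mu+\nu)<\infty$.
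\end{enumerate}

The conditions on $b$ hold for every measurable pair interaction satisfying \eqref{KF}, with $D^Eb_t(x,\mu)(y)=h_t(x,y)-b_t(x,\mu)$. Assumption {\bf(B)} also follows from the hypotheses of the Bismut formula in \cite{HW}, with local norms read as in Example \ref{EX}.

Fix $\gamma\in\PP_k$. Let $X$ be the solution with initial law $\gamma$, and let $\mu_t=P_t^*\gamma$. Let $p$ be the transition density of the decoupled SDE with drift $b_t(\cdot,\mu_t)$. Let $\mathscr V$ be the Banach space of vector fields with $\|v\|_{[0,T]}<\infty$. For $\phi\in L^k(\gamma)$ and $v\in\mathscr V$, put
$$M_t(\phi,v)=\phi(X_0)\cdot\nabla\log p_{0,t}(X_0,X_t)+\int_0^tv_r(X_r)\cdot\nabla\log p_{r,t}(X_r,X_t)\dd r .$$

\begin{thm}\label{T3}
Assume {\bf(B)}. There is a constant $c$, independent of $\gamma$, such that the following assertions hold.
\begin{enumerate}
\item[$(1)$] For bounded $\phi$, the linear Volterra equation
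\begin{equation}\label{VO}
v_t(z)=\E\big[D^Eb_t(z,\mu_t)(X_t)\,M_t(\phi,v)\big]\quad\text{for a.e. }(t,z)
\end{equation}
has a unique solution $v^\phi\in\mathscr V$, and $\|v^\phi\|_{[0,T]}\le c\|\phi\|_{L^k(\gamma)}$. Hence $\phi\mapsto v^\phi$ extends to a bounded linear map from $L^k(\gamma)$ to $\mathscr V$.
\item[$(2)$] Let $t\in(0,T]$, and let $f$ be measurable with $f/(1+|\cdot|^{k-1})$ bounded. Then $P_tf$ is intrinsically differentiable at $\gamma$, and for $\phi\in L^k(\gamma)$,
\begin{equation}\label{BI}
D^I_\phi P_tf(\gamma)=\E\big[f(X_t)M_t(\phi,v^\phi)\big].
\end{equation}
Moreover, $|D^I_\phi P_tf(\gamma)|\le ct^{-1/2}\big(P_t|f|^{k^*}(\gamma)\big)^{1/k^*}\|\phi\|_{L^k(\gamma)}$, where $k^*=\frac k{k-1}$.
\end{enumerate}
\end{thm}

The weight is expressed through $\nabla\log p$ because we have no derivative flow. By the Markov property, \eqref{BI} can be written as
$$D^I_\phi P_tf(\gamma)=\int\phi\cdot\nabla p_{0,t}f\dd\gamma+\int_0^t\!\!\int v^\phi_r\cdot\nabla p_{r,t}f\dd\mu_r\dd r .$$
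When the decoupled SDE satisfies the classical Bismut formula, as in \cite{W21}, one may insert that formula for each $\nabla p_{r,t}f$ and obtain It\^o integrals as weights.

\subsection{Estimates on the whole time interval}

From now on $C$ may also depend on $\kappa$, and subscripts indicate further dependence. Let $\Phi$ be the flow of $Z_t(\cdot,\mu_t)$. Suppose that $\W_k(\gamma,\gamma')\le1$. By \eqref{WK} and the construction in Section 2.3, the drift $b_t(\cdot,P_t^*\gamma')-Z_t(\cdot,\mu_t)$ is small on all intervals of a fixed length, independent of $\gamma$ and $\gamma'$.

The Chapman--Kolmogorov equation and \eqref{CK} extend the $C^1$ property, the upper bounds in \eqref{GB} and the identity \eqref{DU} to $[0,T]$. The bound \eqref{S1} extends as well, because
$$\nabla\log p_{s,t}(x,X_t)=\E[\nabla\log p_{s,s'}(x,X_{s'})\,|\,X_t],\qquad s<s'<t,$$
for the decoupled process starting from $(s,x)$. So \eqref{KH} and \eqref{S2} hold on $[0,T]$. Conditioning on $X_0$, we get
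\begin{equation}\label{MB}
\|M_t(\phi,v)\|_k\le Ct^{-1/2}\big(\|\phi\|_{L^k(\gamma)}+\|v\|_{[0,T]}\big).
\end{equation}

\begin{lem}\label{GL}
Let $\W_k(\gamma,\gamma_i)\le1$ and $\nu^i_t=P_t^*\gamma_i$ for $i=1,2$. Let $\pi$ be a coupling of $\gamma_1,\gamma_2$, and define $\rho$ as in \eqref{RH} with $D=(\int|x-x'|^k\dd\pi)^{1/k}$. Then \eqref{P1} and \eqref{P2} hold for $s=0$ and all $t\in(0,T]$.
\end{lem}

\begin{proof}
Let $u_t=b_t(\cdot,\nu^1_t)-b_t(\cdot,\nu^2_t)$ and $I_j=[jh/2,jh/2+h]\cap[0,T]$. Apply \eqref{BL} along a subdivided geodesic and then use \eqref{WK}. This gives $\|u\|_{I_j}\le CD$. The weight $\sqrt{r-jh/2}$ is bounded below for $r\ge(j+1)h/2$, and these parts of the $I_j$ cover $[h/2,T]$. Hence $\|u\|_{[0,T]}\le CD$. The proofs of \eqref{P1} and \eqref{P2} now apply on $[0,T]$, with \eqref{WK} in place of Lemma \ref{ST}.
\end{proof}

Let $\Gamma_t=\gamma G^{4\lambda}_{0,t}$. By \eqref{NK}, $N_t(z,\Gamma_t)<\infty$ for almost every $(t,z)$. At these points define
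$$|\eta|_{t,z}=\int\{F_t(z,y)+N_t(z,\Gamma_t)(1+|y|)\}|\eta(y)|\dd y .$$
Then $|\Gamma_t|_{t,z}\le C_\gamma N_t(z,\Gamma_t)$. Taking $\nu=\delta_y$ in {\bf(B)} and using $(A_2)$, we find
\begin{equation}\label{DB}
\int|D^Eb_t(z,\mu_t)(y)|\,|\eta(y)|\dd y\le C_\gamma|\eta|_{t,z}.
\end{equation}

\begin{lem}\label{GR}
For $w\ge0$ with $\|w\|_{[0,T]}<\infty$, let
$$\mathcal S_tw(y)=\int_0^t\!\!\int w_r(z)|\nabla p_{r,t}(z,y)|\,\mu_r(\dd z)\dd r .$$
Then $\mathcal S_tw\le Ct^{-1/2}\|w\|_{[0,t]}\Gamma_t$. If $w_t(z)\le L|\mathcal S_tw|_{t,z}$ almost everywhere for some constant $L$, then $w=0$.
\end{lem}

\begin{proof}
The first assertion follows from \eqref{GB}, \eqref{OM} and \eqref{3G}. Under the additional hypothesis it gives $\sqrt t\,w_t\le C_\gamma L\|w\|_{[0,t]}N_t(\cdot,\Gamma_t)$. If $w=0$ on $[0,s]$, then \eqref{NK} yields
$$\|w\|_{[0,s+h']}\le C_\gamma L\kappa(h')\|w\|_{[0,s+h']}.$$
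Choose $h'$ with $C_\gamma L\kappa(h')<1$ and iterate from $s=0$.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}

(a) Let $\phi$ be bounded. For $v\in\mathscr V$, the signed measure $\E[M_t(\phi,v);X_t\in\dd y]$ has density
\begin{equation}\label{ET}
\eta_t(y)=\int\phi(x)\cdot\nabla p_{0,t}(x,y)\gamma(\dd x)+\int_0^t\!\!\int v_r(z)\cdot\nabla p_{r,t}(z,y)\mu_r(\dd z)\dd r .
\end{equation}
By \eqref{DB} and Lemma \ref{GR}, the expectation in \eqref{VO} converges absolutely for almost every $(t,z)$, and \eqref{VO} has at most one solution.

Let $\ee$ run through an arbitrary sequence decreasing to $0$, with $\ee\|\phi\|_\infty\le1$. Put
$$\mu^\ee_t=P_t^*\gamma^\phi_\ee,\qquad\eta^\ee_t=\frac{\mu_t^\ee-\mu_t}\ee,\qquad v^\ee_t=\frac{b_t(\cdot,\mu^\ee_t)-b_t(\cdot,\mu_t)}\ee .$$
Apply Lemma \ref{GL} to the coupling $(x,x+\ee\phi(x))$. With \eqref{NK} it gives
\begin{equation}\label{V1}
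\|v^\ee\|_{[0,r]}\le C(1\wedge\kappa(r))\|\phi\|_{L^k(\gamma)},\qquad r\le T .
\end{equation}
If $|x-x'|\le\sqrt t$, then $G^{\lambda'}_{0,t}(x',\cdot)\le CG^{2\lambda'}_{0,t}(x,\cdot)$ for $\lambda'\ge1$. So whenever $\ee\|\phi\|_\infty\le\sqrt t$, we also have
\begin{equation}\label{V2}
\mu^\ee_t\le C\gamma G^{2\lambda}_{0,t},\qquad\sqrt t\,|\eta^\ee_t|\le C_\phi\Gamma_t,\qquad\sqrt t\,|v_t^\ee|\le C_\phi N_t(\cdot,\Gamma_t).
\end{equation}
In particular $\mu^\ee_t\to\mu_t$ almost everywhere. Define the pointwise oscillations
$$\bar v=\limsup_{\ee,\ee'\to0}|v^\ee-v^{\ee'}|,\qquad\bar\eta=\limsup_{\ee,\ee'\to0}|\eta^\ee-\eta^{\ee'}| .$$
By \eqref{V2} and \eqref{NK}, $\|\bar v\|_{[0,T]}<\infty$. We show that both oscillations vanish.

(b) By \eqref{DU},
\begin{equation}\label{EE}
\begin{split}
\eta^\ee_t(y)={}&\int\frac{p_{0,t}(x+\ee\phi(x),y)-p_{0,t}(x,y)}\ee\,\gamma(\dd x)\\
&+\int_0^t\!\!\int\mu^\ee_r(z)\,v^\ee_r(z)\cdot\nabla p_{r,t}(z,y)\dd z\dd r .
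\end{split}
\end{equation}
The first term converges to the first term of \eqref{ET}. Split the second term at $r_0\in(0,t)$. For small $\ee$, the part $r\le r_0$ is at most $C_\phi t^{-1/2}\kappa(r_0)\Gamma_t(y)$, by \eqref{V1} and \eqref{3G}. For $r\ge r_0$, \eqref{V2} bounds the integrand by
$$C_\phi\,\gamma G^{2\lambda}_{0,r}(z)\,r^{-1/2}N_r(z,\Gamma_r)\,(t-r)^{-1/2}G^\lambda_{r,t}(z,y),$$
which is integrable by Lemma \ref{KA}. Apply the reverse Fatou lemma and then let $r_0\downarrow0$. We obtain
\begin{equation}\label{O1}
\bar\eta_t\le\mathcal S_t\bar v .
\end{equation}

(c) Fix $(t,z)$ with $N_t(z,\Gamma_t)<\infty$. For small $\ee\le\ee'$, the measure $\mu_t+\ee\eta^{\ee'}_t$ lies on the segment from $\mu_t$ to $\mu^{\ee'}_t$. Since $\W_1(\mu,\nu)\le\int|y|\,|\mu-\nu|(\dd y)$, the Lipschitz bound in {\bf(B)} gives
$$|b_t(z,\mu^\ee_t)-b_t(z,\mu_t+\ee\eta_t^{\ee'})|\le C\ee\,|\eta^\ee_t-\eta^{\ee'}_t|_{t,z}.$$
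Taking $\nu=\mu$ in {\bf(B)} shows that $\int D^Eb_t(z,\mu_t)\dd\mu_t=0$. So differentiability along the segment yields
\begin{equation}\label{HA}
\limsup_{\ee\to0}\Big|v^\ee_t(z)-\int D^Eb_t(z,\mu_t)(y)\eta^{\ee'}_t(y)\dd y\Big|\le C\limsup_{\ee\to0}|\eta^\ee_t-\eta_t^{\ee'}|_{t,z}.
\end{equation}
The left side is at least $\frac12\bar v_t(z)$. Let $\ee'\to0$, using the domination \eqref{V2}. With \eqref{O1} we get
$$\bar v_t(z)\le2C|\bar\eta_t|_{t,z}\le2C|\mathcal S_t\bar v|_{t,z}.$$
Lemma \ref{GR} gives $\bar v=0$, and then $\bar\eta_t=0$ for every $t$.

Let $v=\lim v^\ee$. By \eqref{V1} and Fatou's lemma, $\|v\|_{[0,T]}\le C\|\phi\|_{L^k(\gamma)}$. Passing to the limit in \eqref{EE} as in (b), we find that $\eta_t^\ee$ converges to the function $\eta_t$ in \eqref{ET}. By \eqref{HA} and \eqref{DB}, $v$ solves \eqref{VO}. Uniqueness shows that $v$ does not depend on the sequence and is linear in $\phi$. This proves (1).

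(d) For bounded $\phi$, \eqref{V2} and dominated convergence give $\int f\eta^\ee_t\to\int f\eta_t$, which is \eqref{BI}.

For general $\phi$, choose bounded $\phi_j\to\phi$ in $L^k(\gamma)$ with $|\phi_j|\le|\phi|$. Apply Lemma \ref{GL} to the coupling $(x+\ee\phi(x),x+\ee\phi_j(x))$. Since $G^{2\lambda}_{0,t}|f|(x)\le C_{\gamma,f}(1+|x|^{k-1})$, H\"older's inequality gives, for small $\ee$,
$$\ee^{-1}|P_tf(\gamma_\ee^\phi)-P_tf(\gamma_\ee^{\phi_j})|\le C_{\gamma,f,\phi}\,t^{-1/2}\|\phi-\phi_j\|_{L^k(\gamma)} .$$
By (1) and \eqref{MB}, $M_t(\phi_j,v^{\phi_j})\to M_t(\phi,v^\phi)$ in $L^k(\mathbb P)$, and $f(X_t)\in L^{k^*}(\mathbb P)$. Letting $\ee\downarrow0$ and then $j\to\infty$ proves \eqref{BI}. The last estimate of the theorem follows from \eqref{MB} and H\"older's inequality. \qed

\end{document}
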